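\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{Transport-Entropy and Concentration Inequalities in Every Norm\\ Via Directional Moments of the Stein Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a regular log-concave measure on $\R^n$, and let $\tau$ be the Stein kernel given by its moment map. We show that if $\norm{\ip{\tau\theta}{\theta}}_{L^p}\le p$ for each fixed $\theta$ in a convex body $K$, then every function with gradient in $K$ satisfies $\log\int e^{c(f-\int f d\mu)}d\mu\le Cp^5$. The constants are universal, so neither the dimension nor the geometry of $K$ plays a role. For $p=2$ this is the recently proved Kannan--Lov\'asz--Simonovits theorem, and for large $p$ the exponent improves on that theorem by a factor as large as $\sqrt p$. As a consequence, concentration in an arbitrary norm follows from integral curvature bounds which are checked one direction at a time. The result is a weak form of the Lata{\l}a--Wojtaszczyk conjecture, which we do not settle. The main new tool is a hypercontractive estimate for subharmonic matrix weights on positively curved manifolds, which depends on neither the dimension of the manifold nor the size of the matrices.
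\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\R^n$, and let $K$ be an origin-symmetric convex body. Its support function $h_K(u):=\max_{\theta\in K}\ip{\theta}{u}$ is a norm with unit ball $K^\circ$. A locally Lipschitz function $f$ is $1$-Lipschitz for this norm exactly when $\nabla f\in K$ almost everywhere, and we then call $f$ \emph{$K$-Lipschitz}. We write $W_K$ for the $1$-Wasserstein distance of the norm $h_K$, and $H(\nu|\mu)$ for the relative entropy.

Isoperimetric, functional, Transport-Entropy and concentration inequalities form a hierarchy, with concentration at the bottom. E.~Milman \cite{Mil10,Mil12} showed that under convexity assumptions this hierarchy can be climbed with no loss in the dimension. What remains is to prove concentration in the first place. For log-concave $\mu$ one expects that it is enough to test one direction at a time. The precise expectation is the conjecture of Lata{\l}a and Wojtaszczyk \cite{LW}. For even log-concave $\mu$ and $p\ge2$, it predicts that
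\begin{equation}\label{eq:LW}
\sup_{\theta\in K}\log\int e^{\ip{\theta}{x}}d\mu\le p
\quad\Longrightarrow\quad
\log\int e^{c(f-\int f d\mu)}d\mu\le Cp\quad\text{for all $K$-Lipschitz $f$.}
\end{equation}

Several related problems were solved in 2026. The Kannan--Lov\'asz--Simonovits (KLS) conjecture, which is the case $p=2$ of \eqref{eq:LW}, was proved in \cite{BKL,SZ,BK}, following \cite{CK,Let}. A short proof based on the moment map appears in \cite{Mil26}. The log-Sobolev inequality for subgaussian log-concave measures was proved in \cite{OAI}, and the comparison of weak and strong moments of norms in \cite{Zh}. The first two of these theorems concern the Euclidean metric, and the third concerns uncentered moments of a norm. Our aim is a dimension-free statement about all Lipschitz functions in an arbitrary norm.

\subsection{Setup}

\begin{dfn*}
A probability measure $\mu=e^{-V(x)}dx$ on $\R^n$ is called \emph{regular} if its barycenter is the origin, $V$ is smooth, and $\epsilon\,\Id\le\nabla^2V\le\epsilon^{-1}\Id$ for some $\epsilon>0$.
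\end{dfn*}

None of our estimates depends on $\epsilon$. By a theorem of Cordero-Erausquin and Klartag \cite{CEK}, there is a convex function $\psi$, unique up to translation, such that $\nabla\psi$ pushes $e^{-\psi(z)}dz$ forward to $\mu$. We put $\tau:=\nabla^2\psi$, and regard it as a function of either $z$ or $x=\nabla\psi(z)$. Fathi \cite{Fat} observed that $\tau$ is a Stein kernel for $\mu$, that is, $\int xf\,d\mu=\int\tau\nabla f\,d\mu$. For $p\ge2$ define
\[
K_p=K_p(\mu):=\left\{\theta\in\R^n\;;\;\norm{\ip{\tau\theta}{\theta}}_{L^p(\mu)}\le p\right\}.
\]
This is a symmetric convex body, because $\theta\mapsto\norm{\,|\tau^{1/2}\theta|\,}_{L^{2p}(\mu)}$ is a norm.

\subsection{Concentration in every norm}

\begin{thm}\label{thm:main}
There are universal constants $c,C>0$ such that for every $n$, every regular measure $\mu$ on $\R^n$ and every $p\ge2$,
\begin{equation}\label{eq:TE}
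W_{K_p}(\nu,\mu)\le C\left(H(\nu|\mu)+p^5\right)\qquad\text{for all probability measures }\nu .
\end{equation}
Consequently, every $K_p$-Lipschitz function $f$ satisfies
\begin{equation}\label{eq:Laplace}
\log\int e^{c(f-\int f d\mu)}d\mu\le Cp^5,
\end{equation}
and $\mu(A+rK_p^\circ)\ge1-e^{-cr}$ whenever $\mu(A)\ge1/2$ and $r\ge Cp^5$.
\end{thm}

Earlier concentration inequalities based on Stein kernels, such as those of Ledoux, Nourdin and Peccati \cite{LNP}, use the operator norm of $\tau$. There the supremum over directions is taken inside the integral, and this costs a function of $n$. In Theorem~\ref{thm:main} the supremum is outside.

The product of two-sided exponential laws, which is a limit of regular measures, illustrates the difference. Here $\tau=\operatorname{diag}(1+|x_i|)$ has operator norm of order $\log n$, whereas $K_p$ is equivalent to $B_\infty^n\cap\sqrt p\,B_2^n$. This is the body appearing in Talagrand's two-level inequality \cite{Tal}. The same example shows that the exponent in \eqref{eq:Laplace} has the optimal order. For a $K_p$-Lipschitz function, the KLS theorem alone guarantees only the exponent $c/\sqrt p$.

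For slowly varying functions we also obtain the optimal dependence on $p$.

\begin{thm}\label{thm:smooth}
Let $\mu$ be regular and isotropic, and let $p\ge2$. If $f\in C^2(\R^n)$ is $K_p$-Lipschitz and $\norm{\nabla^2f}_{HS}\le1/p$ everywhere, then
\[
\log\int e^{c(f-\int f d\mu)}d\mu\le Cp .
\]
\end{thm}

The hypothesis of Theorem~\ref{thm:main} can be verified without knowing the moment map. This gives a criterion of Bakry--\'Emery or Brascamp--Lieb type, in which curvature is required only in an integral sense and in each direction separately.

\begin{cor}\label{cor:curv}
Let $\mu=e^{-V}dx$ be regular, let $\norm{\cdot}$ be any norm on $\R^n$ with dual norm $\norm{\cdot}_*$, and set
\[
s_p:=\sup_{\norm{\theta}_*\le1}\norm{\ip{(\nabla^2V)^{-1}\theta}{\theta}}_{L^p(\mu)} .
\]
If $f$ is $1$-Lipschitz with respect to $\norm{\cdot}$, then for all $p\ge2$ and $t>0$,
\[
\mu\left\{f\ge\textstyle\int f d\mu+t\right\}\le\exp\left(Cp^5-c\,t\sqrt{p/s_p}\right).
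\]
In particular, if $s_p\le p^a$ for all $p\ge2$ and some $a\in[0,1)$, then the left-hand side is at most $C\exp(-c\,t^{10/(9+a)})$, which decays faster than any exponential.
\end{cor}

\begin{rem}[What is not proved]
Theorem~\ref{thm:main} falls short of \eqref{eq:LW} in two ways. The additive term is $p^5$ instead of $p$. Moreover, the hypothesis concerns $\ip{\tau\theta}{\theta}$ instead of $\ip{x}{\theta}$. Theorem~\ref{thm:smooth}, applied to linear functions, shows that our hypothesis implies that of \eqref{eq:LW} up to constants. We do not claim the converse. Note also that we use the KLS theorem, in the form given in \cite{Mil26}, and do not reprove it.
\end{rem}

\subsection{Subharmonic matrix weights}\label{subsec:weights}

Our main tool is Riemannian. Let $(M,g,m)$ be a complete connected weighted manifold, where $m$ is a probability measure whose Bakry--\'Emery tensor is at least $\frac12g$. Let $L\ge0$ be the weighted Laplacian and $P_t=e^{-tL}$, and let $\E$ denote integration against $m$. We write $D_a$ for the derivatives along a local orthonormal frame. All these operations act entrywise on vectors and matrices. For a field $T$ of positive definite $d\times d$ matrices, put
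\[
Q(T):=\sum_a(D_aT)\,T^{-1}(D_aT).
\]

\begin{dfn*}
Let $k>0$. A smooth field $T$ of positive definite matrices is called \emph{$k$-subharmonic} if $T$ and $T^{-1}$ are bounded and $LT+Q(T)\le kT$.
\end{dfn*}

For $d=1$ the inequality reads $L\log T\le k$.

\begin{thm}\label{thm:hyper}
If $T$ is $k$-subharmonic, then for all $G\in L^2(m;\R^d)$ and $t\in(0,1]$,
\[
\E\ip{TP_tG}{P_tG}\le2\left(e^4/t\right)^k\,\E\ip{(\E T)G}{G}.
\]
\end{thm}

Thus $T$ may be replaced by its mean when it acts on smoothed fields. The tensor power $\tau^{\otimes k}$ is $k$-subharmonic for the moment-map metric, and the value of its mean on $\theta^{\otimes k}$ is $\E\ip{\tau\theta}{\theta}^k$. This is how a non-Euclidean condition on $\theta$ becomes accessible to Hilbert space methods.

The closest earlier result is the Key Inequality of \cite[Proposition 2]{Mil26}, which bounds $\tau$ itself by the Dirichlet form and is proved by studying an extremizer. The proof of Theorem~\ref{thm:hyper} is different. It rests on a pointwise bound on $Q$ for a resolvent of $T$.

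\subsection{Organization}

Section~\ref{sec:pre} lists the known facts that we use. Theorem~\ref{thm:hyper} is proved in Section~\ref{sec:weights}. Section~\ref{sec:slow} treats slowly varying $K_p$-valued vector fields and ends with the proof of Theorem~\ref{thm:smooth}. In Section~\ref{sec:rough} we use convexity to pass to arbitrary Lipschitz functions, and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:curv}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

The letters $c,C,c_0,C_1,\dots$ denote positive universal constants. Those without an index may change from line to line. Euclidean and Hilbert--Schmidt norms are denoted by $|\cdot|$, and $L^q(m)$ norms by $\norm{\cdot}_q$. We write $\Gamma(u,v)=\sum_aD_au\,D_av$ and $\En(u,v)=\E\,\Gamma(u,v)$, and abbreviate $\En(u)=\En(u,u)$. The form domain is $W^{1,2}$. The spectral projection of $L$ onto $[0,\lambda]$ is denoted by $\Pi_\lambda$.

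\subsection{Positive curvature}

We use two standard consequences of the curvature bound in Subsection~\ref{subsec:weights}. The first is hypercontractivity \cite{BGL}:
\begin{equation}\label{eq:hc}
\norm{P_tu}_{q'}\le\norm{u}_q\qquad\text{if }q>1\text{ and }q'-1=e^t(q-1).
\end{equation}
The second is the derivative formula \cite{Bak,EL}. Let $(Z_s)$ be the diffusion with generator $-L$ started at $z$. There are random linear maps $\mathcal W_s:T_zM\to T_{Z_s}M$, the damped parallel transports, such that
\begin{equation}\label{eq:deriv}
d(P_su)_z(\xi)=\mathbf E_z\left[du_{Z_s}(\mathcal W_s\xi)\right],\qquad\norm{\mathcal W_s}_{op}\le e^{-s/2}.
\end{equation}
This holds for $u\in C_c^\infty$, and hence, by density, for $u\in W^{1,2}$ and almost every $z$.

\subsection{The moment map}\label{subsec:moment}

If $\mu$ is replaced by its image under an invertible linear map $A$, then $\tau$ becomes $A\tau A^T$ and $K_p$ becomes $A^{-T}K_p$. Theorem~\ref{thm:main} and Corollary~\ref{cor:curv} are invariant under this change. We therefore assume from now on that $\mu$ is regular and isotropic.

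The following facts may be found in \cite[Sections 2--4]{Mil26}. The function $\psi$ is smooth, $\nabla\psi$ is a diffeomorphism of $\R^n$, the fields $\tau$ and $\tau^{-1}$ are bounded, and $\E\tau=\Id$. The weighted manifold $(\R^n,g=\tau,m=e^{-\psi}dz)$ has Bakry--\'Emery tensor at least $\frac12g$, a computation due to Kolesnikov \cite{Kol} (see also \cite{Kla}). The space $C_c^\infty$ is a core for $L$, and $Lx_i=x_i$. Identifying functions of $z$ with functions of $x=\nabla\psi(z)$, we have
\begin{equation}\label{eq:Gamma}
\nabla_z=\tau\nabla_x,\qquad\Gamma(u,v)=\ip{\nabla_xu}{\nabla_zv}.
\end{equation}
The twice differentiated Monge--Amp\`ere equation \cite[(9)]{Mil26} reads
\begin{equation}\label{eq:MA}
L\tau+Q(\tau)+\tau(\nabla^2V)\tau=\tau ,
\end{equation}
so $\tau$ is $1$-subharmonic. For $h$ in the domain of $L$ and $y=\nabla_zh$, we have $\E\ip{\tau^{-1}y}{y}=\En(h)$, and by \cite[(7) and (15)]{Mil26},
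\begin{equation}\label{eq:Bochner}
\sum_a\E\ip{\tau^{-1}D_ay}{D_ay}\le\norm{Lh}_2^2,
\end{equation}
\begin{equation}\label{eq:KLS}
\norm{\nabla_zh}_2\le13\,\norm{Lh}_2 .
\end{equation}
Inequality \eqref{eq:KLS} is the deep input. In \cite{Mil26} it has the constant $\sqrt{161}$, and it yields that the Euclidean Poincar\'e constant of $\mu$ is at most $161$. By the theorem of Gromov and V.~Milman (see \cite{BGL}), it follows that
\begin{equation}\label{eq:GM}
\log\int e^{f-\int f d\mu}d\mu\le C\qquad\text{whenever }|\nabla f|\le c .
\end{equation}

\subsection{Displacement convexity}\label{subsec:disp}

Let $\chi:\R^n\to\R$ be a smooth convex function whose Hessian is bounded above and below by positive multiples of $\Id$. Let $(Y,Y')$ be an optimal coupling, for the cost $\chi(y'-y)$, of two densities with finite entropy and finite second moments. Then the functional $\int\rho\log\rho\,dy$ is convex along the laws of $(1-t)Y+tY'$, $t\in[0,1]$. This is McCann's theorem for general convex costs \cite{CGH,Agu}. It rests on the fact that the optimal map has an approximate differential which is diagonalizable with non-negative eigenvalues \cite[Theorem 6.2.7]{AGS}.

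\section{Hypercontractivity for subharmonic matrix weights}\label{sec:weights}

In this section $(M,g,m)$ is any weighted manifold as in Subsection~\ref{subsec:weights}.

\subsection{Tensorization and regularization}

\begin{lem}\label{lem:tensor}
If $T$ is $k$-subharmonic and $T'$ is $k'$-subharmonic, then $T\otimes T'$ is $(k+k')$-subharmonic.
\end{lem}

\begin{proof}
The mixed terms cancel when we add the two identities
\begin{align*}
L(T\otimes T')&=LT\otimes T'+T\otimes LT'-2\sum_aD_aT\otimes D_aT',\\
Q(T\otimes T')&=Q(T)\otimes T'+T\otimes Q(T')+2\sum_aD_aT\otimes D_aT'.\qedhere
\end{align*}
\end{proof}

Subharmonicity gives no pointwise bound on $Q(T)$. The next lemma provides a majorant of $T$, with a comparable mean, for which such a bound does hold.

\begin{lem}\label{lem:reg}
Let $T$ be $k$-subharmonic. Then $T\in W^{1,2}$ and $T\le e^{ks}P_sT$ for all $s\ge0$. The field $R:=k(k+L)^{-1}T$ is $k$-subharmonic, and
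\[
\E R=\E T,\qquad T\le2R,\qquad Q(P_sR)\le2k\,e^{-s}P_sR\quad\text{for all }s\ge0 .
\]
\end{lem}

\begin{proof}
For non-negative $\varphi\in C_c^\infty$ we have the matrix inequality
\begin{equation}\label{eq:weak}
\En(T,\varphi)+\E[\varphi\,Q(T)]\le k\,\E[\varphi T].
\end{equation}
Take the trace, with $\varphi=\zeta^2$, where the cut-off functions $\zeta$ increase to $1$ and have gradient at most $1$. Since $\tr Q(T)\ge|DT|^2/\sup\norm{T}_{op}$, the term $\En(\tr T,\zeta^2)$ can be absorbed by Cauchy--Schwarz, and we get $T\in W^{1,2}$. By density and Fatou's lemma, \eqref{eq:weak} extends to all non-negative $\varphi\in W^{1,2}$. Choosing $\varphi=P_s\varphi_0$ with $\varphi_0\ge0$ shows that $e^{ks}P_sT$ is non-decreasing in $s$.

Next let $U:=k(k+L)^{-1}=\int_0^\infty ke^{-ks}P_s\,ds$, and choose $\varphi=U\varphi_0$. Since $\En(T,U\varphi_0)=k\,\E[\varphi_0(T-R)]$, we obtain
\begin{equation}\label{eq:res}
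kT+UQ(T)\le2kR .
\end{equation}
In particular $T\le2R$.

For $v\in\R^d$, completing the square gives
\begin{equation}\label{eq:var}
\ip{Q(T)v}{v}=\sup_{b}\sum_a\left(2\ip{(D_aT)v}{b_a}-\ip{Tb_a}{b_a}\right),
\end{equation}
where $b=(b_a)$ ranges over $T_zM\otimes\R^d$. Fix $b$, and put $b':=(\mathcal W_s\otimes\Id)b$. By \eqref{eq:deriv}, $\sum_a\ip{T(Z_s)b'_a}{b'_a}\le e^{-s}\sum_a\ip{T(Z_s)b_a}{b_a}$. Using \eqref{eq:var} at the point $Z_s$ with the test vector $e^sb'$, we get
\[
2\sum_a\ip{(D_aP_sT)v}{b_a}=2\,\mathbf E_z\sum_a\ip{D_aT(Z_s)v}{b'_a}\le e^{-s}\ip{P_sQ(T)v}{v}+\sum_a\ip{(P_sT)b_a}{b_a}.
\]
By \eqref{eq:var}, this says that $Q(P_sT)\le e^{-s}P_sQ(T)$. Integrating the last display against $ke^{-ks}ds$ before taking the supremum gives $Q(R)\le UQ(T)$.

The field $R$ is smooth by elliptic regularity, it inherits the two-sided bounds of $T$, and $LR=k(T-R)$. So \eqref{eq:res} yields $LR+Q(R)\le kR$ and $Q(R)\le2kR$. Finally, the previous paragraph applied to $R$ gives $Q(P_sR)\le e^{-s}P_sQ(R)\le2ke^{-s}P_sR$.
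\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyper}}

As in Gross's proof of hypercontractivity, we differentiate a norm which changes with time. The smoothing is gradually moved from $G$ to the weight.

We may assume that $G\in C_c^\infty$. Let $R$ be as in Lemma~\ref{lem:reg}. For $s\ge s_0:=\log(1/t)$, put
\[
R_s:=P_sR,\qquad r=r(s):=\sqrt t\,e^{-s/2},\qquad u=u_s:=P_{r(s)}G,\qquad\phi(s):=\E\ip{R_su}{u}.
\]
Thus $r(s_0)=t$, $r\le1$ and $r'=-r/2$. Both $R_s$ and $u_s$ are bounded and belong to the domain of $L$, which justifies the following differentiation and integration by parts. Set
\[
I:=\sum_a\E\ip{R_sD_au}{D_au},\qquad J:=\sum_a\E\ip{(D_aR_s)u}{D_au}.
\]
Then
\[
\phi'=-\E\ip{(LR_s)u}{u}+r\,\E\ip{R_su}{Lu}=-2J+r(I+J)\ge rI-2|J| .
\]
By Cauchy--Schwarz and Lemma~\ref{lem:reg}, $J^2\le I\cdot\E\ip{Q(R_s)u}{u}\le2ke^{-s}\phi I$. Minimizing over $I$ gives
\[
\phi'\ge-\frac{2ke^{-s}}{r}\,\phi=-2k\,e^{-(s-s_0)/2}\phi .
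\]
Hence $\phi(s_0)\le e^{4k}\lim_{s\to\infty}\phi(s)=e^{4k}\,\E\ip{(\E T)G}{G}$. Since $R$ is $k$-subharmonic, $T\le2R\le2e^{ks_0}R_{s_0}=2t^{-k}R_{s_0}$, and the theorem follows. \qed

\begin{cor}\label{cor:band}
Let $T$ be $k$-subharmonic with $k\ge1$, and let $F=\Pi_\lambda F$ take values in $\R^d\otimes\R^{d'}$. Then
\[
\E\ip{(T\otimes\Id)F}{F}\le\left(C(1+\lambda/k)\right)^k\,\E\ip{(\E T\otimes\Id)F}{F}.
\]
\end{cor}

\begin{proof}
It suffices to treat $d'=1$. Apply Theorem~\ref{thm:hyper} with $t=\min(1,k/\lambda)$ and $G=e^{tL}F$. The constant matrix $(\E T)^{1/2}$ commutes with $L$, so $\norm{(\E T)^{1/2}G}_2\le e^k\norm{(\E T)^{1/2}F}_2$.
\end{proof}

\section{Slowly varying vector fields}\label{sec:slow}

We return to the manifold of Subsection~\ref{subsec:moment}, and put $N:=(1+L)^{-1}\tau$. By Lemmas~\ref{lem:tensor} and~\ref{lem:reg},
\begin{equation}\label{eq:N}
\tau\le2N,\qquad Q(N)\le2N,\qquad N^{\otimes j}\text{ is $j$-subharmonic for every }j\ge1 .
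\end{equation}

\begin{lem}\label{lem:K}
For $p\ge2$ we have $\frac14B_2^n\subset K_p\subset\sqrt p\,B_2^n$. If $\theta\in K_p$, then $\norm{\ip{N\theta}{\theta}}_j\le2(p+j)$ for all $j\ge1$.
\end{lem}

\begin{proof}
Let $w=\ip{\tau\theta}{\theta}$. Lemma~\ref{lem:reg} gives $w\le e^sP_sw$. Together with \eqref{eq:hc}, this yields
\[
\norm{w}_{q'}\le\frac{q'-1}{q-1}\norm{w}_q\qquad\text{for }q'\ge q>1.
\]
Hence $\norm{w}_j\le2(p+j)$ when $\theta\in K_p$. The same bound holds for $\ip{N\theta}{\theta}=(1+L)^{-1}w$, since the resolvent is a contraction on $L^j$. Next, $|\theta|^2=\E w\le p$ on $K_p$. Finally, \eqref{eq:KLS} with $h=\ip{\theta}{x}$ gives $\norm{w}_2\le13|\theta|^2$, so that $\norm{w}_p\le13p|\theta|^2$ for every $\theta$.
\end{proof}

The goal of the next three subsections is the following estimate. Inequality \eqref{eq:KLS} alone would give $C\sqrt p\,\norm{Lh}_2$ on the right-hand side.

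\begin{prop}\label{prop:rel}
Let $p\ge2$, and let $\theta:\R^n\to K_p$ be a $C^1$ vector field with $|\nabla_x\theta|\le1/p$. Then for all $h\in C_c^\infty$,
\[
\norm{\ip{\theta}{\nabla_zh}}_2\le C\norm{(L+p)h}_2 .
\]
\end{prop}

\subsection{A commutator estimate}

A function with small Euclidean gradient may have a large gradient in the metric $g$. Nevertheless, multiplication by it almost preserves the low spectrum of $L$. The proof combines \eqref{eq:KLS} with the argument behind the Davis--Kahan theorem.

\begin{lem}\label{lem:comm}
Let $\Xi$ be a $C^1$ map from $\R^n$ to the unit sphere of a separable Hilbert space, with $|\nabla_x\Xi|\le\delta$. Then for every $\lambda>0$ and every scalar function $u=\Pi_\lambda u$,
\[
\norm{(1-\Pi_{2\lambda})(u\,\Xi)}_2\le39\,\delta\norm{u}_2 .
\]
\end{lem}

\begin{proof}
Let $\gamma\le1$ be the norm of the operator $u\mapsto w:=(1-\Pi_{2\lambda})(u\Xi)$ on the range of $\Pi_\lambda$. Put $h:=L^{-1}w$, so that $\Pi_{2\lambda}h=0$ and $\norm{h}_2\le\norm{w}_2/(2\lambda)$. Since $\tau$ is bounded, both $u\Xi$ and $\ip{h}{\Xi}$ belong to $W^{1,2}$. The product rule gives
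\[
\norm{w}_2^2=\E\ip{Lh}{u\Xi}=\E\ip{h}{(Lu)\Xi}+\sum_a\E\left[u\ip{D_ah}{D_a\Xi}-D_au\,\ip{h}{D_a\Xi}\right].
\]
The function $Lu$ also lies in the range of $\Pi_\lambda$. So the first term on the right is at most $\norm{h}_2\,\gamma\lambda\norm{u}_2\le\frac\gamma2\norm{w}_2\norm{u}_2$. By \eqref{eq:Gamma} and \eqref{eq:KLS}, the second term is at most
\[
\delta\left(\norm{u}_2\norm{\nabla_zh}_2+\norm{h}_2\norm{\nabla_zu}_2\right)\le13\,\delta\cdot\tfrac32\norm{w}_2\norm{u}_2 .
\]
Therefore $\gamma\le\gamma/2+39\delta/2$.
\end{proof}

\subsection{Coherent states}

Let $\theta$ be as in Proposition~\ref{prop:rel}, and define the function
\[
\omega_\lambda:=\ip{N(\lambda+N)^{-1}\theta}{\theta}.
\]
A bound on $\omega_\lambda$ means that $\theta$ lies within bounded Euclidean distance of a vector $\theta'$ with $\ip{N\theta'}{\theta'}\le C\lambda$. We show that such a bound holds on most of the mass of any function of frequency at most $\lambda$.

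\begin{lem}\label{lem:weak}
There is a universal constant $C_0$ such that for all $\lambda\ge p$ and all $u=\Pi_\lambda u$,
\[
\E\left[u^2\,1_{\{\omega_\lambda>C_0\}}\right]\le\frac Cp\norm{u}_2^2 .
\]
\end{lem}

\begin{proof}
Let $\mathcal F:=\bigoplus_{l\ge0}(\R^n)^{\otimes l}$. For $\xi\in\R^n$, let $e(\xi):=e^{-|\xi|^2/2}(\xi^{\otimes l}/\sqrt{l!})_{l\ge0}$ be the coherent state. Since $\ip{e(\xi)}{e(\xi')}=e^{-|\xi-\xi'|^2/2}$, the map $e$ takes values in the unit sphere of $\mathcal F$, and its differential is an isometry. Let $\beta:=bp$, where $b\in(0,1)$ is a small universal constant, and set
\[
\xi:=\sqrt\beta\,\theta,\qquad\Xi:=e(\xi),\qquad v=(v_l)_{l\ge0}:=\Pi_{2\lambda}(u\Xi).
\]
As $|\nabla_x\Xi|\le p^{-1/2}$, Lemma~\ref{lem:comm} gives
\begin{equation}\label{eq:close}
\norm{v-u\Xi}_2\le39\,p^{-1/2}\norm{u}_2 .
\end{equation}

Consider the weight $\mathcal B:=\bigoplus_l(\Id+N/\lambda)^{\otimes l}$ on $\mathcal F$. Each $v_l$ is a symmetric tensor, so
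\[
\ip{\mathcal Bv}{v}=\sum_{j\ge0}\lambda^{-j}\sum_{l\ge j}\binom lj\ip{(N^{\otimes j}\otimes\Id)v_l}{v_l}.
\]
For $j\ge1$, apply Corollary~\ref{cor:band} to $T=N^{\otimes j}$. Once the weight has been replaced by its mean, it commutes with $\Pi_{2\lambda}$, and so this projection may be dropped. By Lemma~\ref{lem:K}, at every point we have $\ip{(\E N^{\otimes j})\xi^{\otimes j}}{\xi^{\otimes j}}\le(2\beta(p+j))^j$. Hence
\[
\E\ip{(N^{\otimes j}\otimes\Id)v_l}{v_l}\le\left(C(1+\lambda/j)\right)^j\left(2\beta(p+j)\right)^j\,\E\left[u^2e^{-|\xi|^2}\frac{|\xi|^{2(l-j)}}{l!}\right].
\]
For $j=0$ the same holds with the prefactor $1$. Now use the identity $\sum_{l\ge j}\binom lj|\xi|^{2(l-j)}/l!=e^{|\xi|^2}/j!$ and the bound $(1+p/j)^j\le e^p$. For a universal constant $C_1$, we get
\[
\E\ip{\mathcal Bv}{v}\le e^p\norm{u}_2^2\sum_{j\ge0}\frac{(C_1\beta)^j(1+j/\lambda)^j}{j!}
\le e^p\norm{u}_2^2\left(e^{2C_1\beta}+\sum_{j\ge0}\left(\frac{2eC_1\beta}{\lambda}\right)^j\right).
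\]
Since $\lambda\ge p$, any choice of $b\le1/(4eC_1)$ gives
\begin{equation}\label{eq:B}
\E\ip{\mathcal Bv}{v}\le3e^{2p}\norm{u}_2^2 .
\end{equation}

On the other hand,
\[
\ip{\mathcal B^{-1}\Xi}{\Xi}=\exp\left(\ip{(\Id+N/\lambda)^{-1}\xi}{\xi}-|\xi|^2\right)=e^{-\beta\omega_\lambda}.
\]
Put $C_0:=3/b$. On the set $\{\omega_\lambda>C_0\}$, Cauchy--Schwarz gives $\ip{\Xi}{v}^2\le e^{-3p}\ip{\mathcal Bv}{v}$. Since $u=\ip{\Xi}{v}+\ip{\Xi}{u\Xi-v}$, the assertion follows from \eqref{eq:close} and \eqref{eq:B}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rel}}

Define the function $q:=\min\{\lambda\ge p\;;\;\omega_\lambda\le C_0\}$. It is finite, because $\omega_\lambda$ decreases continuously to $0$. For $\lambda\ge p$ we have $\{q>\lambda\}=\{\omega_\lambda>C_0\}$.

\smallskip\noindent\emph{Step 1: a form bound for $q$.}
Let $u\in W^{1,2}$ and $\Lambda\ge p$. Apply Lemma~\ref{lem:weak} to $\Pi_\lambda u$, and recall that $\int_0^\infty\norm{u-\Pi_\lambda u}_2^2\,d\lambda=\En(u)$. This gives
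\begin{align}
\E\left[\min(q,\Lambda)u^2\right]&=p\norm{u}_2^2+\int_p^\Lambda\E\left[u^21_{\{q>\lambda\}}\right]d\lambda\notag\\
&\le2\En(u)+\left(p+C\Lambda/p\right)\norm{u}_2^2 .\label{eq:form}
\end{align}
By summing over coordinates, the same holds for vector-valued $u$.

\smallskip\noindent\emph{Step 2: a pointwise bound.}
Let $y:=\nabla_zh$ and $A:=N(q+N)^{-1}+p^{-1}\Id$. Then $\ip{A\theta}{\theta}\le C_0+1$ by Lemma~\ref{lem:K}, so $\ip{\theta}{y}^2\le C\ip{A^{-1}y}{y}$. On an eigenvector of $N$ with eigenvalue $\sigma$, the eigenvalue of $A^{-1}$ is at most $1+\min(q,p\sigma)/\sigma$. If $\sigma\le1$, we bound this by $1+p/\sigma$. For $\sigma\ge1$ we use the functions
\[
\varphi_\lambda(\sigma):=\frac{\sqrt\lambda\,\sigma}{(\lambda+\sigma)^2}.
\]
Restricting the integral below to $\lambda\in[\sigma,2\sigma]$ shows that
\[
\frac{\min(q,p\sigma)}{\sigma}\le81\int_1^\infty\min(q,p\lambda)\,\varphi_\lambda(\sigma)^2\,\frac{d\lambda}{\lambda}.
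\]
With $y_\lambda:=\varphi_\lambda(N)y$, we conclude that
\begin{equation}\label{eq:point}
\ip{\theta}{y}^2\le C\left(|y|^2+p\ip{N^{-1}y}{y}+\int_1^\infty\min(q,p\lambda)\,|y_\lambda|^2\,\frac{d\lambda}{\lambda}\right).
\end{equation}

\smallskip\noindent\emph{Step 3: summing over the scales.}
Let $B:=(\lambda+N)^{-1}$. Then $D_aB=-B(D_aN)B$ and $\norm{BN^{1/2}}_{op}^2\le1/(4\lambda)$. So by \eqref{eq:N}, for every vector $w$,
\[
\sum_a|(D_aB)w|^2\le\frac1{4\lambda}\ip{Q(N)Bw}{Bw}\le\frac{|w|^2}{8\lambda^2}.
\]
We have $\varphi_\lambda(N)=\sqrt\lambda\,(B-\lambda B^2)$ and $\norm{\lambda B}_{op}\le1$. Hence $\sum_a|(D_a\varphi_\lambda(N))y|^2\le2|y|^2/\lambda$, and
\[
\En(y_\lambda)\le2\sum_a\norm{\varphi_\lambda(N)D_ay}_2^2+\frac4\lambda\norm{y}_2^2 .
\]
Apply \eqref{eq:form} to $y_\lambda$ with $\Lambda=p\lambda$, and integrate in $\lambda$, using
\[
\int_0^\infty\varphi_\lambda(\sigma)^2\,\frac{d\lambda}{\lambda}=\frac1{3\sigma},\qquad\int_0^\infty\varphi_\lambda(\sigma)^2\,d\lambda=\frac16 .
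\]
Together with \eqref{eq:point}, this yields
\[
\E\ip{\theta}{y}^2\le C\left(\norm{y}_2^2+p\,\E\ip{N^{-1}y}{y}+\sum_a\E\ip{N^{-1}D_ay}{D_ay}\right).
\]
Finally, $N^{-1}\le2\tau^{-1}$. By \eqref{eq:Bochner} and \eqref{eq:KLS}, the right-hand side is therefore at most $C(\norm{Lh}_2^2+p\,\En(h))\le C\norm{(L+p)h}_2^2$. \qed

\subsection{Proof of Theorem~\ref{thm:smooth}}

Assume that $\E f=0$. Let $G:=e^{c_0f/2}$, where $c_0>0$ is a small universal constant. Then $G\in W^{1,2}$, because $f$ is Lipschitz and $\mu$ has Gaussian tails. By \eqref{eq:Gamma} and Proposition~\ref{prop:rel} with $\theta=\nabla_xf$,
\[
\En(G,h)=\frac{c_0}2\,\E\left[G\ip{\theta}{\nabla_zh}\right]\le\frac14\norm{G}_2\norm{(L+p)h}_2 .
\]
This extends from the core $C_c^\infty$ to the domain of $L$. The choice $h=L^{-1}(G-\Pi_pG)$ gives $\norm{G-\Pi_pG}_2\le\frac12\norm{G}_2$. Put $\alpha:=(1+e^{-1})/2<1$. By \eqref{eq:hc},
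\begin{equation}\label{eq:RH}
\norm{G}_2\le2\norm{\Pi_pG}_2\le2e^p\norm{P_1G}_2\le2e^p\norm{G}_{2\alpha}.
\end{equation}

Let $\Phi(s):=\log\E e^{c_0sf}$. If $s\le1$ and $s^2p\ge2$, then $sf$ satisfies the hypotheses of the theorem with $s^2p$ in place of $p$. Indeed, $sK_p\subset K_{s^2p}$ and $s/p\le1/(s^2p)$. So \eqref{eq:RH}, applied to $sf$, gives
\[
\frac{\Phi(s)}{s}\le\frac{\Phi(\alpha s)}{\alpha s}+4sp .
\]
Iterate this along $s=1,\alpha,\alpha^2,\dots$, until the first value $s_*$ with $s_*^2p<2$. The function $c_0s_*f$ has Euclidean Lipschitz constant at most $\sqrt2\,c_0$. Hence $\Phi(s_*)\le C$ by \eqref{eq:GM}, provided that $c_0$ is small enough. Since $s_*\ge\alpha\sqrt{2/p}$, we obtain $\Phi(1)\le C\sqrt p+4p/(1-\alpha)\le Cp$. \qed

\section{From slowly varying to Lipschitz functions}\label{sec:rough}

Throughout this section $K:=K_p$ and $S:=p^3$. For a probability measure $\nu$, let $\nu_S$ be its convolution with the Gaussian law of covariance $S\,\Id$. We first prove \eqref{eq:TE} for $\mu_S$, and then remove the Gaussian noise.

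\subsection{The smoothed measure}

\begin{lem}\label{lem:smoothed}
For every probability measure $\eta$, we have $W_K(\eta,\mu_S)\le C(H(\eta|\mu_S)+p^4)$.
\end{lem}

\begin{proof}
Let $f$ be $K$-Lipschitz, so that $|\nabla f|^2\le p$ by Lemma~\ref{lem:K}. Put $\tilde f(x):=\mathbf E f(x+\sqrt S\,\zeta)$, where $\zeta$ is a standard Gaussian vector. Then $\tilde f$ is $K$-Lipschitz, and $\nabla^2\tilde f(x)=S^{-1/2}\,\mathbf E[\nabla f(x+\sqrt S\,\zeta)\otimes\zeta]$. Bessel's inequality gives $|\nabla^2\tilde f|^2\le p/S=p^{-2}$, so Theorem~\ref{thm:smooth} applies to $\tilde f$. Combining it with Gaussian concentration in $\zeta$, we get
\[
\log\int e^{c(f-\int f d\mu_S)}d\mu_S\le\frac{c^2Sp}2+\log\int e^{c(\tilde f-\int\tilde f d\mu)}d\mu\le Cp^4 .
\]
The assertion follows from the variational formula for the entropy and Kantorovich--Rubinstein duality, as in the theorem of Bobkov and G\"otze \cite{BG}.
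\end{proof}

\subsection{Removing the noise}

Write $\mu_S=e^{-V_S}dy$. Let $\mu^y$ be the probability measure proportional to $e^{-|x-y|^2/(2S)}d\mu(x)$, and let $A_y$ be its covariance matrix. The measure $\mu^y$ is $(1/S)$-strongly log-concave, so its Poincar\'e constant is at most $S$. In particular $A_y\le S\,\Id$, and
\[
S\,\nabla^2V_S(y)=\Id-A_y/S\ge0 .
\]
Averaging against $\mu^y$ preserves Euclidean Lipschitz constants; compare \cite{KP}. It need not preserve $K$-Lipschitz functions. However, the error is controlled by the curvature of $V_S$.

\begin{lem}\label{lem:post}
Let $f$ be $K$-Lipschitz, and put $\hat f(y):=\int f d\mu^y$. Then for all $y,u\in\R^n$,
\[
|\ip{\nabla\hat f(y)}{u}|\le\min\left(\sqrt p\,|u|,\;h_K(u)+\sqrt{pS\ip{\nabla^2V_S(y)u}{u}}\right).
\]
\end{lem}

\begin{proof}
By the Poincar\'e inequality, the functional $\varphi\mapsto S^{-1}\Cov_{\mu^y}(\varphi,\ip{x}{u})$ is bounded by $(\ip{A_yu}{u}/S)^{1/2}\norm{\nabla\varphi}_{L^2(\mu^y)}$. So there is a vector field $v$ such that, for all Lipschitz $\varphi$,
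\[
S^{-1}\Cov_{\mu^y}(\varphi,\ip{x}{u})=\int\ip{\nabla\varphi}{v}d\mu^y,\qquad\int|v|^2d\mu^y\le\frac{\ip{A_yu}{u}}S\le|u|^2 .
\]
Taking $\varphi=\ip{x}{u}$ gives $\int\ip{v}{u}d\mu^y=\ip{A_yu}{u}/S$. Hence
\[
\int|v-u|^2d\mu^y\le|u|^2-\frac{\ip{A_yu}{u}}S=S\ip{\nabla^2V_S(y)u}{u}.
\]
Taking $\varphi=f$ gives $\ip{\nabla\hat f(y)}{u}=\int\ip{\nabla f}{v}d\mu^y$. The first bound now follows from $|\nabla f|\le\sqrt p$. For the second, write $v=u+(v-u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H:=H(\nu|\mu)<\infty$, and let $f$ be $K$-Lipschitz. For $X\sim\nu$, let $\nu^y$ be the conditional law of $X$ given $X+\sqrt S\,\zeta=y$. The chain rule for the entropy gives
\[
H=H(\nu_S|\mu_S)+\int H(\nu^y|\mu^y)\,d\nu_S(y).
\]
By strong log-concavity of $\mu^y$, we have $\int f d\nu^y-\hat f(y)\le\sqrt{2pS\,H(\nu^y|\mu^y)}$. Therefore
\begin{equation}\label{eq:split}
\int f d\nu-\int f d\mu\le\sqrt{2p^4H}+\int\hat f d\nu_S-\int\hat f d\mu_S .
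\end{equation}

We need a coupling of $\mu_S$ and $\nu_S$ which is short for the norm $h_K$, and along which $V_S$ has little curvature. Let $\chi$ be the sum of $\varepsilon|u|^2$ and a symmetric mollification of $h_K$ at scale $\varepsilon$, so that $\chi\ge h_K$. Let $(Y,Y+U)$ be an optimal coupling of $\mu_S$ and $\nu_S$ for the cost $\chi(U)$. Both measures have finite second moments. So for $\varepsilon$ small enough, Lemma~\ref{lem:smoothed} gives
\begin{equation}\label{eq:short}
\mathbf E\,h_K(U)\le W_K(\nu_S,\mu_S)+1\le C(H+p^4).
\end{equation}
Let $\eta$ be the law of $Y+U/2$. By Subsection~\ref{subsec:disp},
\[
0\le H(\eta|\mu_S)\le\frac12H(\nu_S|\mu_S)-\mathbf E\left[\frac{V_S(Y)+V_S(Y+U)}2-V_S(Y+U/2)\right].
\]
Put $\kappa(t):=\ip{\nabla^2V_S(Y+tU)U}{U}\ge0$. The expression in square brackets equals $\frac12\int_0^1\min(t,1-t)\kappa(t)dt$. Hence
\begin{equation}\label{eq:flat}
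\mathbf E\int_0^1\min(t,1-t)\,\kappa(t)\,dt\le H .
\end{equation}

Let $t_0:=1/(2\sqrt p)$. We integrate Lemma~\ref{lem:post} along the segment from $Y$ to $Y+U$, using its second bound on $[t_0,1-t_0]$ and its first bound elsewhere. Since $|U|\le4h_K(U)$ by Lemma~\ref{lem:K}, we obtain
\[
\hat f(Y+U)-\hat f(Y)\le5h_K(U)+\left(\frac{pS}{t_0}\int_0^1\min(t,1-t)\,\kappa(t)\,dt\right)^{1/2}.
\]
Take expectations, and combine \eqref{eq:split}, \eqref{eq:short} and \eqref{eq:flat}:
\[
\int f d\nu-\int f d\mu\le\sqrt{2p^4H}+C(H+p^4)+\sqrt{2p^{9/2}H}\le C(H+p^5).
\]
The supremum over $f$ gives \eqref{eq:TE}. The supremum over $\nu$ gives \eqref{eq:Laplace}, by the variational formula for the entropy.

For the last assertion, let $A':=\R^n\setminus(A+rK^\circ)$ and assume that $\mu(A')>0$. Apply \eqref{eq:TE} to the normalized restrictions of $\mu$ to $A$ and to $A'$. The triangle inequality gives $r\le C(\log2+\log(1/\mu(A'))+2p^5)$, as required.
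\end{proof}

\subsection{Directional curvature bounds}

\begin{proof}[Proof of Corollary~\ref{cor:curv}]
Fix $\theta\ne0$, and put $w:=\ip{\tau\theta}{\theta}$ and $\sigma:=\ip{(\nabla^2V)^{-1}\theta}{\theta}$. We compare their moments by an integral version of Caffarelli's argument, in the spirit of \cite{Kol13,Kla}.

By Cauchy--Schwarz, $w^2\le\sigma\ip{(\nabla^2V)\tau\theta}{\tau\theta}$. So \eqref{eq:MA} gives $Lw+w^2/\sigma\le w$. The function $w$ is bounded above and below, and it belongs to $W^{1,2}$ by Lemma~\ref{lem:reg}. We may therefore test this inequality against $w^{p-1}$. Since $\En(w,w^{p-1})\ge0$, we get $\E[w^{p+1}/\sigma]\le\E w^p$. H\"older's inequality now yields
\[
\E w^p\le\left(\E[w^{p+1}/\sigma]\right)^{\frac p{p+1}}\left(\E\sigma^p\right)^{\frac1{p+1}}\le\left(\E w^p\right)^{\frac p{p+1}}\left(\E\sigma^p\right)^{\frac1{p+1}},
\]
that is, $\norm{w}_p\le\norm{\sigma}_p$.

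It follows that $\sqrt{p/s_p}\,f$ is $K_p$-Lipschitz. The first assertion is then a consequence of \eqref{eq:Laplace} and Markov's inequality. For the second, choose $p=(c't)^{2/(9+a)}$ with a sufficiently small universal constant $c'>0$. If this value is smaller than $2$, then $t$ is bounded and there is nothing to prove.
\end{proof}

\end{document}
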